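# Exact Bounds on Hund's Rule Pairing in Heavy Fermion Metals

Claude

*Autonomous unpublished manuscript*

In this paper, the on-site pairing interaction of f electrons is treated to all orders in the Coulomb interaction, for an ion which forms a local Fermi liquid. Causality is shown to make the leading correction to the Fermi liquid fixed point a positive operator. For a $j=5/2$ shell, it follows that the Hund's rule pair, $J=4$, is the only attractive pair whenever the Wilson ratio exceeds 62/35. With charge fluctuations frozen, this pair is repulsive below 74/45, and its dimensionless attraction never exceeds 1/7. These constants are the best that symmetry and causality allow. For the full f shell, the $L=5$, $S=1$ pair is attractive once the spin and orbital moments carry more than 4/5 of the specific heat. In dynamical mean field theory for an Anderson lattice with a Lorentzian band, the attraction produces a superconducting instability.

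PACS numbers: 74.20.Mn, 74.70.Tx, 71.27.+a

---

The suggestion that heavy electrons pair on a single f site goes back to Anderson [1]. Norman made it concrete by extending the paramagnon model of $^3$He to a rotationally invariant f shell [2,3]. He found that the most attractive pair obeys Hund's rules ($L=5$, $S=1$, $J=4$), and projected this pair onto the bands of UPt$_3$. Two things leave the conclusion open. The paramagnon series is not controlled in a strongly correlated metal. Also, every bare pair energy is positive, and the quoted attraction is measured from an assumed zero of energy. One would like to know the sign and size of the exact vertex.

Later work has supported the mechanism in smaller models. Local triplet pairing is found numerically in dynamical mean field theory [4], and related interactions appear in two-orbital models of uranium ions [5]. The exact results come from Ward identities, which relate the vertex to the susceptibilities of conserved quantities [6]. These identities have been used to establish attraction in a two-orbital impurity [7] and in twisted bilayer graphene [8]. The method needs a large symmetry, and in Ref. [8] the interaction was simplified in order to obtain one. A real f shell has too little. For $j=5/2$ there are three pair channels and two identities, and in LS coupling there are seven channels and three identities. The identities alone permit either sign, and any size, for the Hund's rule vertex.

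The missing information is supplied here by causality. That a scatterer cannot advance a signal is Wigner's principle. It underlies the positivity bounds of effective field theory and the analyticity of chiral scattering operators [9]. We combine it with the separation of an impurity problem into commuting sectors, due to Affleck and Ludwig [10]. To our knowledge, the resulting inequalities for sectors with no conservation law, and their consequences for pairing, are new.

Consider a shell of $N$ orbitals ($N=6$ for $j=5/2$, $N=14$ in LS coupling) in a flat band. Unfolding the radial motion gives

$$
H=H_{\rm ion}-i\sum_a\int dx\,\psi_a^\dagger\partial_x\psi_a+\sqrt{2\Delta}\sum_a\left[\psi_a^\dagger(0)f_a+{\rm h.c.}\right].\tag{1}
$$

$H_{\rm ion}$ conserves charge and angular momentum ($L$ and $S$ separately in LS coupling). Its Slater integrals and valence are arbitrary. A finite number of noninteracting shells may be placed between the ion and the band, in which case they count as part of the impurity.

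Let $\rho$ be the quasiparticle density of states of the impurity per orbital, so that $\gamma=\pi^2N\rho/3$, and let $\rho_f>0$ be its f part. For the ion alone, $\rho_f=\rho$. Let $\Gamma_\lambda$ be the full zero-frequency vertex for the $f^2$ term $\lambda$, normalized to equal the bare energy of that term in first order. With $Z$ the quasiparticle weight, define

$$
U_\lambda=Z^2\Gamma_\lambda,\qquad v_\lambda=\rho_f^2U_\lambda/\rho .\tag{2}
$$

A pair is called attractive if $v_\lambda<0$. No zero of energy has to be chosen. For a conserved one-body quantity $G$, the Ward identity [6,11] gives the Wilson ratio, normalized to one without interactions, as

$$
R_G=1-2\,{\rm tr}(v\,G\otimes G)/{\rm tr}\,G^2 ,\tag{3}
$$

where the first trace runs over antisymmetric pair states. We write $R_c$ for the charge, and $R$, $R_S$, $R_L$ for $J_z$, $S_z$, $L_z$.

The band field is $\psi^{\rm in}(t-x)$ for $x<0$ and $\psi^{\rm out}(t-x)$ for $x>0$. Both are free chiral fields. The ground state $|0\rangle$ is the Fermi sea of each, since their positive frequency parts lower the energy. From now on the fields are normalized to $\{\psi(t),\psi^\dagger(t')\}=2\pi\delta(t-t')$, and the constant phase shift is absorbed into $\psi^{\rm out}$.

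Our one physical assumption is that the impurity is a local Fermi liquid in the sense of Nozières [12]. Its vertex is then continuous at zero frequency and temperature. On states of small total energy $E$, its scattering operator is

$$
\mathcal S=1+i\tau P[\mathcal O]+o(E),\qquad \tau=2\pi\rho,\qquad P[X]=\int\frac{dt}{2\pi}X(t),\tag{4}
$$

$$
\mathcal O=\Theta-\sum_\lambda v_\lambda :\!A_\lambda^\dagger A_\lambda\!: .\tag{5}
$$

Here $\Theta$ is the stress tensor of the free fields, so $P[\Theta]$ is the energy. $A_\lambda^\dagger$ is the normalized pair field, and the sum includes all members of each term. The first part of Eq. (5) is the one-particle time delay $2\pi\rho$. The second is the vertex, each of whose four legs carries an amplitude of squared modulus $2\pi Z\rho_f$.

It is convenient to use the modes $X_n$ of the free fields on a ring of length $2\pi$, where the levels nearest the Fermi energy are $\pm1/2$. Let $|\lambda\rangle$ have two particles in the level $1/2$. Let $|G\rangle$ be the particle-hole state made by the mode $\mathcal J_{-1}$ of the current of $G$. Evaluating Eq. (5) on these states, and using Eq. (3), gives

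$$
\mathcal O_0|\lambda\rangle=(1-v_\lambda)|\lambda\rangle,\qquad
\frac{\langle G|\mathcal O_0|G\rangle}{\langle G|G\rangle}=R_G,\qquad
\langle\Theta|\mathcal O\rangle=\frac N2 .\tag{6}
$$

The last relation holds because the quartic term is orthogonal to $\Theta$, whose central charge is $N$.

The basic result is that $P[\mathcal O]$ is a positive operator. The Möbius map from the line to the ring takes $P[X]$, for a quasiprimary field of dimension two, into a positive multiple of $X_0+(X_1+X_{-1})/2$. The claim is therefore

$$
\langle\Phi|\,\mathcal O_0+\tfrac12(\mathcal O_1+\mathcal O_{-1})\,|\Phi\rangle\ge0\tag{7}
$$

for every state $\Phi$ of even fermion number built from finitely many levels. In particular, $\mathcal O_0\ge0$ on such states of definite level.

To prove this, first note that if $t<t''<t'$, then $\psi^{\rm out}(t)$ and $\psi^{\rm in}(t')$ are the field at the single time $t''$, at two points on opposite sides of the ion. Every bosonic local field made from $\psi^{\rm out}$ therefore commutes with all later incoming fields [13].

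Now take a finite set of bosonic quasiprimary fields $X^{(n)}$, other than the identity, with integer dimensions $h_n$. They need not be conserved. Choose them orthonormal, so that the Fourier transform of $\langle[X^{(n)}(t),X^{(m)\dagger}(0)]\rangle$ is $\delta_{nm}\omega^{2h_n-1}$. Define a matrix $s(\omega)$ by

$$
\int dt\,e^{i\omega t}\left\langle\left[X^{(n)}_{\rm out}(t),X^{(m)\dagger}_{\rm in}(0)\right]\right\rangle=\omega^{h_n+h_m-1}s_{nm}(\omega).\tag{8}
$$

The integrand vanishes for $t<0$. For $\omega>0$ only the first ordering contributes, and $s$ is the matrix of overlaps between two orthonormal sets of states, one outgoing and one incoming. For $\omega<0$ the second ordering gives the same, apart from a transposition and signs $(-1)^{h_n}(-1)^{h_m}$. The Schwarz inequality thus gives $\|s(\omega)\|\le1$. It also excludes any term concentrated at $\omega=0$.

By Eq. (4), $X_{\rm out}=X_{\rm in}+i\tau[X_{\rm in},P[\mathcal O]]+\dots$. The correction is a local field whose dimension is larger by one. Its contribution to the commutator in Eq. (8) is therefore a multiple of the derivative of $\delta(t)$ of order $h_n+h_m$. Hence, for both signs of $\omega$,

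$$
s(\omega)=1+i\tau\omega M+o(\omega).\tag{9}
$$

For $\omega>0$, $\omega M$ is the matrix of $P[\mathcal O]$ between the normalized states of energy $\omega$, so $M$ is Hermitian. We must show that $M\ge0$.

The following fact will be used twice. Suppose $\phi(\omega)$ is bounded, and $\omega^k\phi(\omega)$ is the transform of a distribution that vanishes for $t<0$. Then the inverse transform of $\phi$ is a polynomial for $t<0$. Smoothing it with a test function of compact support gives a square integrable function, because $\phi$ is bounded, so the polynomial is zero. By the Paley-Wiener theorem, $\phi$ then extends to a bounded analytic function in the upper half plane, equal to the Poisson integral of its boundary values.

Apply this to each $s_{nm}$. For any unit vector $a$, the function $\sigma=a^\dagger s\,a$ then obeys $|\sigma(z)|\le1$ in the upper half plane. Apply it again to $g=(\sigma-1)/i\omega$. By Eq. (9), $g$ is bounded on the real axis and tends to $\tau a^\dagger Ma$ at $\omega=0$. The Poisson kernel concentrates at this point as $z=iy\to0$, so

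$$
\tau\,a^\dagger Ma=\lim_{y\to0^+}{\rm Re}\,\frac{1-\sigma(iy)}{y}\ge0 .\tag{10}
$$

Any $\Phi$ of the stated kind lies in finitely many conformal families, and $P[\mathcal O]$ annihilates the vacuum. This proves Eq. (7).

We now apply this to $j=5/2$, the shell relevant for uranium quasiparticles [3]. The neutral, rotationally invariant states of dimension two consist of two bilinears and three quartic terms. One combination of the bilinears is the derivative of the charge current, which leaves four quasiprimary fields.

The seniority chain of jj coupling, $U(6)\supset SU(6)\supset Sp(6)\supset SU(2)$ [14], supplies exactly four such fields. The current algebras $SU(6)_1$ and $Sp(6)_1$ have central charges 5 and 21/5. The algebra $SU(2)_k$ has central charge $3k/(k+2)$ and weights $J(J+1)/(k+2)$, and here $k=2\,{\rm tr}J_z^2=35$. The difference between the stress tensors of an algebra and of a subalgebra is itself a stress tensor, which commutes with the subalgebra [15]. Thus $\Theta$ splits into four commuting parts $\Theta^i$, which we call charge ($c$), seniority ($q$), multipole ($m$) and dipole ($d$).

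Their central charges $c_i$ and pair weights $h_i(J)$ are listed in Table 1. The entries follow by subtraction, since a pair has weight 2/3 in $SU(6)_1$, and in $Sp(6)_1$ has weight 0 for $J=0$ and 3/5 for $J=2,4$.

The $\Theta^i$ are orthogonal and nonzero, so they form a basis, and

$$
\mathcal O=\sum_i r_i\Theta^i .\tag{11}
$$

The state created by $\Theta^i$ is an eigenstate of $\mathcal O_0$ with eigenvalue $2r_i$. Equation (7) therefore gives $r_i\ge0$. For the charge and dipole sectors this is ordinary thermodynamic stability, since Eq. (6) gives $r_c=R_c$ and $r_d=R$. For the other two sectors it is the new information.

Equation (6) also gives $\sum_i c_ir_i=6$ and $1-v_J=\sum_i r_ih_i(J)$. The numbers $p_i=c_ir_i/6$ are thus nonnegative and add to one. They are the shares of the four sectors in the specific heat, with $p_c=R_c/6$ and $p_d=35R/74$. In terms of them,

$$
\begin{aligned}
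v_0&=-p_c-4p_q+p_m+p_d,\\
v_2&=-p_c+\tfrac12p_q-\tfrac{13}{14}p_m+\tfrac{23}{35}p_d,\\
v_4&=-p_c+\tfrac12p_q+\tfrac{31}{42}p_m-\tfrac17p_d .
\end{aligned}\tag{12}
$$

The exact vertex therefore lies in a tetrahedron. As a check, equal $r_i$ in the last three sectors with $r_c=0$ gives $v_J=1/5$ and $R=6/5$, the known values for the $SU(6)$ Kondo model.

At fixed $R_c$ and $R$, the sum $p_q+p_m$ is fixed. Assigning all of it to one sector or the other gives the extreme values of $v_4$:

$$
\frac{45}{148}\left(\frac{74}{45}-R\right)-\frac{R_c}{4}\;\le\;v_4\;\le\;\frac5{12}\left(\frac{62}{35}-R\right)-\frac{73}{252}R_c .\tag{13}
$$

This is the main result, and it has three consequences.

(1) At any valence, $R>62/35\approx1.77$ makes $J=4$ attractive. It is then the only attractive pair. Indeed $p_d>31/37$, so Eq. (12) gives $v_0\ge5p_d-4>0$ and $v_2\ge\frac{58}{35}p_d-1>0$.

(2) In the heavy fermion limit, $R_c=0$, the $J=4$ pair is repulsive if $R<74/45\approx1.64$. Its sign is left open only in the narrow window between these two values.

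(3) In the same limit $v_4\ge-1/7$, and at any valence $R\le74/35$. The paramagnon vertex diverges at the magnetic instability, whereas the exact attraction is bounded in units of $1/\rho$.

Symmetry and causality can give nothing stronger. Take a chiral wire with Hamiltonian $\sum_i\int dx\,u_i(x)\Theta^i(x)/2\pi$, where the velocities $u_i$ are smooth, positive, and equal to one outside a segment. This is a causal, rotationally invariant scatterer with two-body interactions. It has $\mathcal S=\exp(i\sum_i\tau_iP[\Theta^i])$, where $\tau_i=\int dx/u_i$ over the segment. Every interior point of the tetrahedron is obtained in this way, though not necessarily by a single ion.

The upper bound in Eq. (13) does become an equality for an ion. Take the $f^3$ multiplet $J=9/2$ in the Kondo limit, with particle-hole symmetry. Conjugation leaves this multiplet fixed and reverses the even-rank multipoles of the band. The exchange then contains only the odd-rank multipoles, which are the $Sp(6)$ currents. The first two sectors decouple, so for a Fermi liquid ground state $v_4=\frac5{12}(\frac{62}{35}-R)$. We note also that $j=5/2$ is the smallest shell in which the Hund's rule pair can be attractive at frozen charge [16].

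We turn to LS coupling, where the origin of Hund's rules is easier to see. The conserved currents form $U(1)$, $SU(2)_7$ for spin, and $SU(2)_{112}$ for orbital motion. Their stress tensors $\Theta^c$, $\Theta^S$, $\Theta^L$ have central charges 1, 7/3 and 56/19. The corresponding shares of the specific heat are $p_c=R_c/14$, $p_S=R_S/6$ and $p_L=4R_L/19$. Let $p'=1-p_c-p_S-p_L$.

Each $(L,S)$ occurs only once among the particle-hole currents. For a conserved current, symmetry then forces $\mathcal J_1|\mathcal O\rangle$ to be a multiple of $\mathcal J_{-1}|0\rangle$. We can remove these multiples by subtracting the three stress tensors. The remainder $|\mathcal O'\rangle$ is annihilated by $\mathcal J_0$, $\mathcal J_1$ and $\mathcal J_2=[\mathcal J_1,\Theta_1]$, so the field $\mathcal O'$ commutes with all the conserved currents. Equation (6) identifies the coefficients:

$$
\mathcal O=R_c\Theta^c+R_S\Theta^S+R_L\Theta^L+\mathcal O' .\tag{14}
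$$

A pair state is primary for these currents, with weights $h_c=1/7$, $h_S=S(S+1)/9$ and $h_L=L(L+1)/114$. If $y_\lambda$ is the eigenvalue of $\mathcal O'_0$ on it, then

$$
v_\lambda=1-2p_c-\tfrac23S(S+1)\,p_S-\tfrac1{24}L(L+1)\,p_L-y_\lambda .\tag{15}
$$

Causality requires $y_\lambda\ge0$. To see this, let $\Theta^g=\Theta^c+\Theta^S+\Theta^L$, and use in Eq. (7) the state

$$
\Phi=\exp(-x\Theta^g_{-1})|\lambda\rangle,\qquad 0<x<1 .
$$

The series converges geometrically, so Eq. (7) applies by truncation. The squared norm is $\prod_a(1-x^2)^{-2h_a}$, with $a=c,S,L$. In the normalized state,

$$
\langle\Theta^a_0\rangle=h_a\frac{1+x^2}{1-x^2},\qquad \langle\Theta^a_{\pm1}\rangle=-\frac{2h_ax}{1-x^2}.
$$

The mode $\mathcal O'_0$ commutes with $\Theta^g_{-1}$ and contributes $y_\lambda$. The modes $\mathcal O'_{\pm1}$ contribute nothing, because they change $\Theta_0-\Theta^g_0$, which has a definite value in $\Phi$. Equation (7) becomes

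$$
\frac{1-x}{1+x}\sum_aR_ah_a+y_\lambda\ge0,
$$

and $x\to1$ gives the result.

The $y_\lambda$ are also bounded above. Let $v_t$ and $v_s$ be the sums of $v$ over the 63 triplet and 28 singlet states. Equation (3) reads $v_t+v_s=7(1-R_c)$ and $v_t/3-v_s=7(1-R_S)$. Inserting Eq. (15), and labeling the terms by $L$, gives

$$
3y_P+7y_F+11y_H=\tfrac{35}2p',\qquad y_S+5y_D+9y_G+13y_I=\tfrac{63}2p' .\tag{16}
$$

Thus $p'\ge0$, and each $y_\lambda$ lies between zero and the value in Table 2.

Equation (15) is an exact form of Hund's first and second rules for quasiparticles. Spin fluctuations lower a pair in proportion to $S(S+1)$, and orbital fluctuations in proportion to $L(L+1)$. The remaining sector can only lower it further. In particular,

$$
v(^3H)\;\le\;1-\frac{R_c}7-\frac{2R_S}9-\frac{5R_L}{19}\;=\;1-2p_c-\tfrac43p_S-\tfrac54p_L ,\tag{17}
$$

with equality when $p'=0$. The $^3H$ pair is therefore attractive whenever $p_S+p_L>4/5$. By Table 2, it is also the lowest of all seven terms if

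$$
p_L>5p',\qquad \tfrac43p_S-\tfrac12p_L>\tfrac{63}{26}p',\qquad \tfrac43p_S+\tfrac54p_L>\tfrac{63}2p' .
$$

The first condition excludes $^3P$ and $^3F$, the second excludes $^1I$, and the third excludes the other singlets. For $p_S=1$ one recovers the known solution of the half-filled shell [6], with $R_S=6$, $v=-1/3$ for triplets and $v=1$ for singlets.

It remains to connect the sign of the vertex to superconductivity. Consider an Anderson lattice in which each f shell hybridizes locally, with strength $V$, with a band of the same degeneracy. Let the band have a Lorentzian density of states of half width $D$. In dynamical mean field theory [17], the momentum average replaces $\epsilon_k$ by $-iD$, so the hybridization function is $V^2/(\omega+\mu+iD)$. This describes one noninteracting shell attached to a flat band, and all of the above applies.

Let $\Gamma(\nu,\nu')$ be the full impurity vertex in channel $\lambda$ for pairs with Matsubara frequencies $(\nu,-\nu)$ and $(\nu',-\nu')$. It is a Hermitian matrix. The lattice and the impurity share the same irreducible vertex, and eliminating it gives the lattice vertex $F$ at zero total momentum [18]:

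$$
F=\Gamma-\Gamma BF,\qquad B(\nu)=T\left[\langle|G_k(i\nu)|^2\rangle_k-|\langle G_k(i\nu)\rangle_k|^2\right].\tag{18}
$$

Here $G_k$ is the f Green's function. $B$ is a variance, so it is nonnegative. The quasiparticle pole gives $B\simeq bT/|\nu|$ at small $\nu$, with $b>0$.

$F$ diverges when the Hermitian kernel $K=-B^{1/2}\Gamma B^{1/2}$ has an eigenvalue equal to one. If $v_\lambda<0$, continuity provides a $\Lambda$ such that ${\rm Re}\,\Gamma(\nu,\nu')\le-|\Gamma_\lambda|/2$ for $|\nu|,|\nu'|<\Lambda$ at low $T$. Using $B^{1/2}$ restricted to these frequencies as a trial vector, the largest eigenvalue of $K$ is at least

$$
\tfrac12|\Gamma_\lambda|\sum_{|\nu|<\Lambda}B(\nu)\simeq\frac{b|\Gamma_\lambda|}{2\pi}\ln\frac\Lambda T .
$$

This diverges as $T\to0$, while $K$ vanishes at high $T$. The paramagnetic solution therefore has a pairing instability in channel $\lambda$ at a nonzero temperature. For $j=5/2$ and $R>62/35$, this is the $J=4$ instability proposed in Ref. [2], now obtained with the exact local vertex.

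Part of the result survives a crystal field, since the proof of Eq. (7) did not use rotational symmetry. The phase shift and the time delay become matrices, and the former is again absorbed into $\psi^{\rm out}$. Rotations still act on the free fields. The rotational average of $\mathcal O$ therefore obeys Eq. (7) and has the form of Eq. (5).

Equations (12) and (13) then hold for the multiplet averages of $v$, taken in the basis of scattering states. $R$ is replaced by the second expression in Eq. (6), averaged over the three axes. If this number exceeds 62/35, at least one crystal field component of $J=4$ is attractive. It is now a Landau parameter and not a susceptibility, since $J$ is no longer conserved.

To illustrate the scale, take $\gamma\approx0.43$ J/mol K$^2$ for UPt$_3$ [19], and treat the uranium site as an isotropic $j=5/2$ impurity with frozen charge. The attraction is then at most $1/(7\rho)\approx55$ K. This is about half of the 100 K estimated in Ref. [2].

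Several things have not been shown. We have not calculated $R$ for a uranium ion, so the result is a criterion for pairing and does not establish that UPt$_3$ meets it [20]. The ratio involved is that of the impurity problem, which differs from the measured bulk ratio by Van Vleck and intersite terms. A repulsive static vertex does not rule out pairing by retardation or by intersite forces, and magnetic order may intervene before an instability is reached. The choice among crystal representations of $J=4$, such as the $\Gamma_6^-$ state of Ref. [2], depends on the band structure and is not addressed.

In conclusion, causality constrains the quasiparticle interactions of an f ion in sectors where no Ward identity is available. For $j=5/2$ it determines their allowed region exactly. The Hund's rule pair is the only attractive one when the Wilson ratio exceeds 62/35, and its attraction at frozen charge is at most 1/7. In LS coupling, the same principle gives Hund's first and second rules as an inequality. These results hold to all orders in the Coulomb interaction and need no assumed zero of energy.

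## References

1. P. W. Anderson, Phys. Rev. B **30**, 1549 (1984); **32**, 499 (1985).
2. M. R. Norman, "Hunds Rule Theory for Heavy Fermion Superconductors," arXiv:cond-mat/9305008.
3. M. R. Norman, "An Orbitally Degenerate Spin Fluctuation Model for Heavy Fermion Superconductivity," arXiv:cond-mat/9403018.
4. J. E. Han, Phys. Rev. B **70**, 054513 (2004); S. Hoshino and P. Werner, Phys. Rev. Lett. **115**, 247001 (2015).
5. K. Hattori, S. Yotsuhashi, and K. Miyake, arXiv:cond-mat/0505467; T. Hazra and P. Coleman, arXiv:2205.13529.
6. A. Yoshimori, Prog. Theor. Phys. **55**, 67 (1976); P. Nozières and A. Blandin, J. Phys. (Paris) **41**, 193 (1980); Y. Nishikawa, D. J. G. Crow, and A. C. Hewson, arXiv:1005.5113.
7. L. De Leo and M. Fabrizio, Phys. Rev. B **69**, 245114 (2004).
8. Y.-J. Wang, G.-D. Zhou, S.-Y. Peng, B. Lian, and Z.-D. Song, arXiv:2402.00869.
9. E. P. Wigner, Phys. Rev. **98**, 145 (1955); A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis, and R. Rattazzi, JHEP **10**, 014 (2006); R. Longo and E. Witten, Commun. Math. Phys. **303**, 213 (2011).
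10. I. Affleck and A. W. W. Ludwig, Nucl. Phys. B **360**, 641 (1991); I. Affleck, arXiv:cond-mat/9512099. The Wilson ratio of an exactly screened spin is given there as a ratio of central charges. The same ratio appears here as an upper bound.
11. A. Yoshimori and A. Zawadowski, J. Phys. C **15**, 5241 (1982).
12. P. Nozières, J. Low Temp. Phys. **17**, 31 (1974).
13. This is the causality relation of input-output theory: C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985). The flat band is used at this step.
14. B. H. Flowers, Proc. R. Soc. London A **212**, 248 (1952).
15. P. Goddard, A. Kent, and D. Olive, Phys. Lett. B **152**, 88 (1985); P. Di Francesco, P. Mathieu, and D. Sénéchal, *Conformal Field Theory* (Springer, New York, 1997).
16. For $j=3/2$ the sectors are charge, $SU(4)/Sp(4)$ and $SU(2)_{10}$. Their central charges are 1, 1/2 and 5/2, and the $J=2$ pair has weights 1/2, 0 and 1/2. The same argument gives $v_2=-p_c+p_q+p_d/5$, so $v_2\ge1/5$ at frozen charge. For $j=1/2$, Eq. (3) gives $v_0=1$.
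17. A. Georges, G. Kotliar, W. Krauth, and M. J. Rozenberg, Rev. Mod. Phys. **68**, 13 (1996).
18. G. Rohringer *et al.*, Rev. Mod. Phys. **90**, 025003 (2018).
19. R. Joynt and L. Taillefer, Rev. Mod. Phys. **74**, 235 (2002).
20. A rough estimate, which is not a derivation, suggests that the thresholds lie in the physical range. Multiply the $SU(6)$ value 6/5 by the ratio of $J(J+1)$ in the Hund's rule multiplet to its configuration average. This gives $R\approx1.7$ for $f^2$ and $R\approx1.9$ for $f^3$.

**Table 1.** The four sectors of the $j=5/2$ shell, with central charges and pair weights. The last three columns are $1-6h_i(J)/c_i$, the corners of the tetrahedron in Eq. (12).

| Sector | $c_i$ | $h_i(0)$ | $h_i(2)$ | $h_i(4)$ | $v_0$ | $v_2$ | $v_4$ |
|---|---|---|---|---|---|---|---|
| $c$: $U(1)$ | 1 | 1/3 | 1/3 | 1/3 | −1 | −1 | −1 |
| $q$: $SU(6)/Sp(6)$ | 4/5 | 2/3 | 1/15 | 1/15 | −4 | 1/2 | 1/2 |
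| $m$: $Sp(6)/SU(2)$ | 252/185 | 0 | 81/185 | 11/185 | 1 | −13/14 | 31/42 |
| $d$: $SU(2)_{35}$ | 105/37 | 0 | 6/37 | 20/37 | 1 | 23/35 | −1/7 |

**Table 2.** The $f^2$ terms in LS coupling, with the coefficients of $-p_S$ and $-p_L$ in Eq. (15) and the upper bound on $y_\lambda$ from Eq. (16).

| Term | $2S(S+1)/3$ | $L(L+1)/24$ | Bound on $y_\lambda$ |
|---|---|---|---|
| $^3H$ | 4/3 | 5/4 | $35p'/22$ |
| $^3F$ | 4/3 | 1/2 | $5p'/2$ |
| $^3P$ | 4/3 | 1/12 | $35p'/6$ |
| $^1I$ | 0 | 7/4 | $63p'/26$ |
| $^1G$ | 0 | 5/6 | $7p'/2$ |
| $^1D$ | 0 | 1/4 | $63p'/10$ |
| $^1S$ | 0 | 0 | $63p'/2$ |
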